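\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title{A short proof of splash singularities\\ for the one-phase Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Castro, C\'ordoba, Fefferman and Gancedo that the one-phase Muskat problem forms a splash singularity, in the stable regime, from an open set of $H^3$ interfaces. In conformal variables the tangent angle solves a scalar parabolic equation whose time of existence does not depend on the distance between branches of the interface. Koebe's one-quarter theorem then shows that a narrow gap cannot stay open for that long. No Birkhoff-Rott integral and no stability estimate is needed.
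\end{abstract}

\section{Introduction}

The purpose of this paper is to give an elementary proof that the boundary of a fluid in a porous medium can touch itself in finite time, while it remains a regular curve and the Rayleigh-Taylor condition holds. This is a \emph{splash} singularity (see Figure \ref{fig}). Its existence for the one-phase Muskat problem is due to Castro, C\'ordoba, Fefferman and Gancedo \cite{CCFG}.

Since the problem is parabolic, one cannot start from the splash and run time backwards, as was done for water waves in \cite{CCFGG}. The proof in \cite{CCFG} opens up a self-touching curve with the map $(\tan(w/2))^{1/2}$ and writes a Birkhoff-Rott equation, with an implicitly defined vorticity, for the new curve. It then needs an energy estimate that also controls the chord-arc and Rayleigh-Taylor quantities, and a long $H^1$ stability estimate. Here we parametrize the interface by its own Riemann map. The Rayleigh-Taylor function becomes a constant, the chord-arc condition drops out of the equation, and the energy estimate takes a few lines. The stability estimate is replaced by one application of Koebe's theorem.

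\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\clip (0.1,-2.1) rectangle (12.46,3.2);
\filldraw[fill=black!12,thick]
plot[domain=0:720,samples=361]
({0.0174533*\x+1.765*sin(\x)+0.7788*sin(2*\x)+0.3055*sin(3*\x)+0.1011*sin(4*\x)+0.0286*sin(5*\x)+0.007*sin(6*\x)+0.0015*sin(7*\x)},
{1.765*cos(\x)+0.7788*cos(2*\x)+0.3055*cos(3*\x)+0.1011*cos(4*\x)+0.0286*cos(5*\x)+0.007*cos(6*\x)+0.0015*cos(7*\x)})
-- (12.566,-2.6) -- (0,-2.6) -- cycle;
\fill (3.1416,0.04) circle (2.5pt);
\fill (9.4248,0.04) circle (2.5pt);
\node at (6.28,0.3) {fluid};
\node at (3.14,2.6) {dry};
\end{tikzpicture}
\caption{Two periods of the splash curve of section \ref{curve}.}\label{fig}
\end{figure}

Let us state the problem. We identify $\R^2$ with $\C$ and put $\T=\R/2\pi\Z$. As in \cite{CCFG}, the interface is horizontally periodic: a \emph{curve} is a map $z:\R\to\C$ such that $z(\al)-\al$ is $2\pi$-periodic, and we write $z\in H^s$ when $z-\id\in H^s(\T)$. The \emph{chord-arc condition} is
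$$
|z(\al)-z(\al')|\geq c\,|\al-\al'|\quad\text{for all }\al,\al'\in\R,\text{ with some }c>0.
$$
It is an open condition in $C^1$, and for a $C^1$ curve with $z_\al\neq0$ it is equivalent to injectivity. The fluid, of density $\rho_0>0$ and viscosity $\mu_0>0$, fills the region $D(t)$ below the curve $z(\cdot,t)$. The region above is dry. The velocity $v$ and the periodic pressure $p$ satisfy
\begin{equation}\label{muskat}
\begin{aligned}
&\mu_0v=-\nabla p-(0,\rho_0),\qquad \nabla\cdot v=0 &&\text{in }D(t),\\
&p=0,\qquad (z_t-v)\cdot z_\al^\perp=0 &&\text{on }\pa D(t),\\
&v\to0 &&\text{as }x_2\to-\infty,
\end{aligned}
\end{equation}
where $z_\al^\perp=iz_\al$ points out of the fluid. By a \emph{solution} we mean a classical one: $z$ is $C^1$ in $(\al,t)$, each $z(\cdot,t)$ is a $C^2$ chord-arc curve, and $p(\cdot,t)\in C^1(\overline{D(t)})$. The tangential part of $z_t$ is free, as it only changes the parametrization. The \emph{Rayleigh-Taylor condition}, which defines the stable regime, is
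$$
\sigma(\al,t)=-\nabla p(z(\al,t),t)\cdot z_\al^\perp(\al,t)>0.
$$
After rescaling $p$, $v$ and $t$ we may, and do, assume $\rho_0=\mu_0=1$.

Local existence for chord-arc interfaces in the stable regime was proved in \cite{CCG}. In the one-phase problem, graphs have global solutions \cite{DGN}, and a smooth interface cannot collapse along an arc \cite{CP}. For two fluids of equal viscosity a splash is impossible \cite{GS}. The strategy of \cite{CCFG} was later carried over to the Navier-Stokes equations \cite{CCFGGns}.

Several ingredients of our proof come from earlier work. Seen from a falling frame, \eqref{muskat} is Hele-Shaw flow with injection from infinity, and its conformal form is the classical Polubarinova-Galin equation. The link between that equation and L\"owner's subordination chains is well known, as is the fact that its solutions can lose injectivity; see \cite{GV,GL}. The closest work to our sections \ref{conformal} and \ref{existence} is that of Agrawal, Patel and Wu \cite{APW}. They prove local well-posedness for the non-periodic problem in Riemann map variables, also making use of the tangent angle, and they remark that the formulation allows self-intersections without pursuing the point. The idea of obtaining a splash from a time of existence that is uniform in the size of a gap was used by Coutand and Shkoller for Navier-Stokes \cite{CS}. What we add is the way these pieces are put together, in particular the collision criterion of Lemma \ref{collision}. No result on the Muskat or Hele-Shaw problem is used without proof.

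The following is the main theorem of \cite{CCFG}, with the uniqueness, the number of contact points and the meaning of breakdown made explicit.

\begin{thm}\label{main}
There is a nonempty open set $\mathcal O\subset H^3$ of curves satisfying the chord-arc and Rayleigh-Taylor conditions with the following property. For each $z_0\in\mathcal O$ there are a time $0<T_s<\infty$ and $z\in C([0,T_s];H^3)\cap C^1([0,T_s];H^2)$, with $z(\cdot,0)=z_0$, such that:
\begin{itemize}
\item[(i)] $z$ is a solution of \eqref{muskat} on $[0,T_s)$, and any other solution with datum $z_0$ has the same interface while both are defined.
\item[(ii)] $|z_\al|$ and $\sigma$ are bounded below by a positive constant on $\R\times[0,T_s)$.
\item[(iii)] The chord-arc condition fails at $T_s$, where $z(\al_1,T_s)=z(\al_2,T_s)$ for some $\al_1\neq\al_2$. There is exactly one contact point in each period.
\item[(iv)] The system breaks down at $T_s$: no solution with datum $z_0$ exists on $[0,T_s]$.
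\end{itemize}
\end{thm}

In section \ref{curve} we write down a curve $f_*$ that touches itself. In section \ref{conformal} we parametrize all nearby curves conformally and transform the equation. Section \ref{existence} proves local existence, whether or not the curve is injective, and section \ref{uniqueness} proves uniqueness. In section \ref{conclusion} we show that every chord-arc curve close to $f_*$ splashes. Section \ref{other} comments on other geometries.

\section{An explicit self-intersecting curve}\label{curve}

We first fix notation. Let $\Omega=\{\im w<0\}$. A continuous function on $\T$ is of \emph{holomorphic type} if its Fourier series contains only the modes $e^{-ik\al}$, $k\geq0$. It then extends to $\Omega$ as a holomorphic function of $\zeta=e^{-iw}$ in the unit disc, and its mean is its value at $\zeta=0$. We use the same letter for the extension. Such functions form an algebra and obey the maximum principle.

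Let $\Hil$ be the Hilbert transform, with symbol $-i\,\mathrm{sgn}\,k$, and let $\Lambda=\Hil\pa_\al$, with symbol $|k|$. For real $g\in H^1(\T)$,
$$
Ag=\Hil g+ig
$$
is the only function of holomorphic type with imaginary part $g$ whose real part has mean zero. We call a curve $f$ \emph{admissible} if
$$
f'=e^{A\theta}\quad\text{for a real }\theta\in H^2(\T)\text{ of mean zero.}
$$
We call $\theta$ the \emph{angle} of $f$ and put $\|\theta\|=\|\theta''\|_{L^2}$, which is equivalent to its $H^2$ norm. An admissible $f$ belongs to $H^3$, $f-\id$ is of holomorphic type, and $f'$ has no zeros in $\overline\Omega$. It need not be injective.

The angle $-\lambda\sin\al$ gives the admissible curves
$$
f_\lambda(w)=w+i\sum_{k\geq1}\frac{\lambda^k}{k\cdot k!}\,e^{-ikw},\qquad f_\lambda'(w)=\exp(\lambda e^{-iw}).
$$

\begin{lem}\label{example}
There are $\lambda_*\in(\pi/2,\pi)$ and $\beta\in(0,\pi/2)$ such that $f_*=f_{\lambda_*}$ has the following properties.
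\begin{itemize}
\item[(a)] It is a limit in $H^3$ of chord-arc curves.
\item[(b)] $f_*(\beta)=f_*(2\pi-\beta)$, and up to a common translation by $2\pi\Z$ no other two real parameters have the same image.
\item[(c)] Near these two parameters the curve consists of the graphs $x_1=\pi\mp\gamma(x_2)$, where $\gamma=\gamma'=0$ and $\gamma''>0$ at the contact point.
\end{itemize}
\end{lem}

\begin{proof}
On $\R$ write $f_\lambda=X_\lambda+iY_\lambda$, so that $X_\lambda$ is odd and $Y_\lambda$ is even. For $\al,\lambda\in(0,\pi)$,
$$
X_\lambda'=e^{\lambda\cos\al}\cos(\lambda\sin\al),\qquad
-Y_\lambda'=\lambda\,\pa_\lambda X_\lambda=e^{\lambda\cos\al}\sin(\lambda\sin\al)>0.
$$
In particular $X_\lambda(\al)>X_0(\al)=\al>0$. Since $Y_\lambda$ is even, periodic and strictly monotone on $[0,\pi]$, two distinct parameters with the same image must be, up to translation, $\al\in(0,\pi)$ and $2\pi k-\al$ with $k\in\Z$. These two have the same image exactly when $X_\lambda(\al)=\pi k$.

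For $\pi/2\leq\lambda\leq\pi$ let $\beta_\lambda=\arcsin(\pi/(2\lambda))$. The function $X_\lambda$ increases on $[0,\beta_\lambda]$, decreases on $[\beta_\lambda,\pi-\beta_\lambda]$, and then increases to $X_\lambda(\pi)=\pi$. So $X_\lambda(\beta_\lambda)$ is less than $\pi$ for $\lambda=\pi/2$, while for $\lambda=\pi$ it is at least
$$
X_\pi(\pi/2)=\frac\pi2+\int_0^\pi\frac{\sin s}{s}\,ds=\frac\pi2+1.85\ldots>\pi.
$$
Let $\lambda_*$ be the first value with $X_\lambda(\beta_\lambda)=\pi$, and let $\beta=\beta_{\lambda_*}$. For $\pi/2\leq\lambda<\lambda_*$ we have $0<X_\lambda<\pi$ on $(0,\pi)$, so $f_\lambda$ is injective on $\R$. This gives (a). For $\lambda=\lambda_*$ the same inequalities hold except at $\al=\beta$, which gives (b). Finally (c) follows from the symmetry and from $X_{\lambda_*}'(\beta)=0$, $X_{\lambda_*}''(\beta)<0$, $Y_{\lambda_*}'(\beta)\neq0$.
\end{proof}

\section{Transformation to conformal variables}\label{conformal}

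We begin by showing that any curve near an admissible one is admissible after a change of parameter. We use a standard fact about composition \cite{IKT}. Let $\mathcal D$ be the set of real $\psi\in\id+H^2(\T)$ with $\psi'>0$. Then, for $r=0,1$,
\begin{equation}\label{comp}
(g,\psi)\mapsto g\circ\psi\quad\text{is a $C^r$ map from $H^{2+r}(\T)\times\mathcal D$ to $H^2(\T)$.}
\end{equation}
The linearization in the next proof is the one behind Wegmann's method for computing conformal maps \cite{W}.

\begin{lem}\label{param}
Let $f_*$ be admissible, with angle $\theta_*$. Every curve $z_0$ close enough to $f_*$ in $H^3$ can be written as $z_0=f_0\circ\varphi$, where $f_0$ is admissible and $\varphi\in\id+H^3(\T)$ is real with $\varphi'>0$. As $z_0\to f_*$ in $H^3$, we have $f_0\to f_*$ in $H^3$ and the angle $\theta_0$ of $f_0$ tends to $\theta_*$ in $H^2$.
\end{lem}

\begin{proof}
Let $\Pi$ be the projection onto the modes $e^{ik\al}$, $k\geq1$. For small real $h\in H^2(\T)$ of mean zero put
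$$
\Phi(z_0,h)=\Pi\big(z_0\circ(\id+h)-\id\big)\in\Pi H^2.
$$
By \eqref{comp} this is a $C^1$ map, and $\Phi(f_*,0)=0$. If $\chi$ is of holomorphic type, then $\Pi(\chi g)=\Pi(\chi\,\Pi g)$ for all $g$. Hence the derivative of $\Phi$ in $h$ at $(f_*,0)$ is
$$
h\mapsto\Pi(f_*'h)=\Pi(f_*'\,\Pi h).
$$
This is an isomorphism. Indeed, $h\mapsto\Pi h$ is a real-linear isomorphism onto $\Pi H^2$, and on that space $g\mapsto\Pi(f_*'g)$ has the inverse $g\mapsto\Pi(g/f_*')$. The implicit function theorem gives $\psi=\id+h(z_0)\in\mathcal D$ such that, for $f_0=z_0\circ\psi$, the function $f_0-\id$ is of holomorphic type. As $z_0\to f_*$ we have $\psi\to\id$ and $f_0\to f_*$ in $H^2$.

It remains to gain one derivative. The quotient $f_0'/f_*'$ is of holomorphic type, has mean $1$ and is uniformly close to $1$. So $A\theta_*+\Log(f_0'/f_*')$ is of holomorphic type with mean zero, and $f_0'=e^{A\theta_0}$ with $\theta_0=\theta_*+\Arg(f_0'/f_*')$. Also $\Theta=\theta_*+\Arg(z_0'/f_*')$ is an argument of $z_0'$, and $\Theta\to\theta_*$ in $H^2$. Since $f_0'=(z_0'\circ\psi)\psi'$, both $\theta_0$ and $\Theta\circ\psi$ are arguments of $f_0'$. Both are uniformly close to $\theta_*$, so they are equal. By \eqref{comp}, $\theta_0=\Theta\circ\psi\to\theta_*$ in $H^2$. Thus $f_0$ is admissible and tends to $f_*$ in $H^3$. Finally $\psi'=|f_0'|/|z_0'\circ\psi|\in H^2$, so $\psi$ and, by the chain rule, $\varphi=\psi^{-1}$ belong to $\id+H^3(\T)$.
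\end{proof}

\begin{lem}\label{darboux}
If an admissible $f$ is injective on $\R$, then it maps $\Omega$ bijectively onto the region below the curve $f(\R)$.
\end{lem}

\begin{proof}
The function $F(\zeta)=e^{-if(w)}=\zeta e^{-i(f(w)-w)}$ is holomorphic in the unit disc, continuous on its closure and injective on the circle. By the argument principle it maps the disc bijectively onto the inside of the Jordan curve $F(\{|\zeta|=1\})$. Since $F(0)=0$ and $f(w+2\pi)=f(w)+2\pi$, the claim follows by taking logarithms.
\end{proof}

We will solve, for admissible curves $f(\cdot,t)$, the Polubarinova-Galin equation
\begin{equation}\label{PG}
f_t=Bf_\al,\qquad B=Aa,\qquad a=|f_\al|^{-2}.
\end{equation}
Both sides are of holomorphic type, so $f_t=Bf_w$ holds in $\Omega$ as well.

As long as $f(\cdot,t)$ is injective on $\R$, this yields a solution of \eqref{muskat}. To see it, let $Z=f-it$. By Lemma \ref{darboux} we can put $D(t)=Z(\Omega,t)$ and $p=-\im Z^{-1}$. Then $p$ is periodic and harmonic, and it vanishes on $\pa D(t)$. The velocity
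$$
v=-\nabla p-i=\frac{i}{\overline{f_w}}-i
$$
is divergence free and tends to $0$ as $x_2\to-\infty$. On the boundary $-\nabla p=iaZ_\al$, and therefore
\begin{equation}\label{recover}
Z_t=(\Hil a+ia)Z_\al-i=v+(\Hil a)Z_\al,\qquad -\nabla p\cdot Z_\al^\perp=a|Z_\al|^2=1.
\end{equation}
The first identity is the kinematic condition in \eqref{muskat}. The second is the Rayleigh-Taylor condition.

\section{Local existence in conformal variables}\label{existence}

\begin{prop}\label{local}
For each $M>0$ there are $T>0$ and $K\geq1$ with the following property. If $f_0$ is admissible and its angle satisfies $\|\theta_0\|\leq M$, then \eqref{PG} has a solution $f\in C([0,T];H^3)\cap C^1([0,T];H^2)$, admissible at each time, with $f(\cdot,0)=f_0$ and $\|f_\al\|_{H^2}+\|f_t\|_{H^2}\leq K$. Moreover
\begin{equation}\label{bounds}
|f_w|\geq\frac1K,\qquad \im B\geq\frac1K,\qquad |B|\leq K\qquad\text{on }\overline\Omega\times[0,T].
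\end{equation}
\end{prop}

\begin{proof}
Given a real $\theta\in H^2(\T)$ of mean zero, put
$$
L=A\theta,\qquad a=e^{-2\Hil\theta},\qquad b=\Hil a,\qquad B=b+ia.
$$
Since $a_\al=-2a\Lambda\theta$,
$$
\im(BL_\al+B_\al)=b\theta_\al+a\Lambda\theta+a_\al=b\theta_\al-a\Lambda\theta=:N(\theta).
$$
The function $BL_\al+B_\al$ is of holomorphic type and has mean zero. Hence $N(\theta)$ has mean zero and
\begin{equation}\label{AN}
AN(\theta)=BL_\al+B_\al.
\end{equation}
We first solve the scalar equation
\begin{equation}\label{angle}
\theta_t=b\theta_\al-a\Lambda\theta,\qquad\theta(0)=\theta_0.
\end{equation}

Let $J_n$ be the projection onto the modes $1\leq|k|\leq n$, and consider the ordinary differential equation $\theta_t=J_nN(\theta)$, $\theta(0)=J_n\theta_0$, in the range of $J_n$. While $\|\theta\|\leq2M$ we have $\|a\|_{H^2}+\|b\|_{H^2}\leq C$ and $a\geq m>0$. Here and below $C$ and $m$ depend only on $M$. With $g=\theta_{\al\al}$,
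$$
\pa_\al^2N(\theta)=bg_\al-a\Lambda g+R,\qquad
R=2b_\al g+b_{\al\al}\theta_\al-2a_\al\Lambda\theta_\al-a_{\al\al}\Lambda\theta,
$$
and $\|R\|_{L^2}\leq C\|g\|_{L^2}$ because $H^1\subset L^\infty$. We use the pointwise inequality of C\'ordoba and C\'ordoba \cite{CC},
$$
2g\Lambda g-\Lambda(g^2)=\frac1{4\pi}\int_\T\frac{(g(\al)-g(\al'))^2}{\sin^2((\al-\al')/2)}\,d\al'\geq0.
$$
Multiplying it by $a-m\geq0$, and using also $b_\al=\Lambda a$, we get
$$
\int ag\Lambda g\geq m\|\Lambda^{1/2}g\|_{L^2}^2+\frac12\int(\Lambda a)g^2,\qquad
\int bgg_\al=-\frac12\int(\Lambda a)g^2.
$$
Since $J_ng=g$ and $\|\Lambda a\|_{L^\infty}\leq C$, it follows that
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\|g\|_{L^2}^2+m\|\Lambda^{1/2}g\|_{L^2}^2\leq-\int(\Lambda a)g^2+\int gR\leq C\|g\|_{L^2}^2.
\end{equation}

Choose $T$ with $e^{CT}<2$. By \eqref{energy} the approximate solutions exist on $[0,T]$, satisfy $\|\theta\|\leq2M$, and are bounded in $L^2(0,T;H^{5/2})$. By the equation, their time derivatives are bounded in $L^\infty(0,T;H^1)\cap L^2(0,T;H^{3/2})$. The Arzel\`a-Ascoli theorem gives a subsequence converging in $C([0,T];H^1)$. As $N$ is continuous from $H^1$ to $L^2$, the limit solves \eqref{angle}, and it obeys the same bounds. A function in $L^2(0,T;H^{5/2})$ with time derivative in $L^2(0,T;H^{3/2})$ belongs to $C([0,T];H^2)$ \cite[Ch.~1, Thm.~3.1]{LM}, so $\theta\in C([0,T];H^2)$.

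By \eqref{AN} and \eqref{angle} we have $L_t=BL_\al+B_\al$, that is, $\pa_te^L=\pa_\al(Be^L)$. Define
$$
f(\cdot,t)=f_0+\int_0^tBe^L\,ds.
$$
Then $f_\al=e^L$, $|f_\al|^{-2}=a$ and $f_t=Bf_\al$. So $f$ is admissible, solves \eqref{PG} and has the stated regularity. The bounds follow from $\|\theta\|\leq2M$ on $\R$, and \eqref{bounds} extends to $\Omega$ by the maximum principle.
\end{proof}

\section{Uniqueness for the Muskat problem}\label{uniqueness}

Uniqueness follows from the usual comparison argument for Hele-Shaw flow (compare \cite{Kim}).

\begin{prop}\label{unique}
Two solutions of \eqref{muskat} on $[0,T)$ with the same initial interface have the same interface for all $t<T$.
\end{prop}

\begin{proof}
For $j=1,2$ let $U_j(t)=D_j(t)+it$, and translate the pressures $p_j$ accordingly. Each $p_j$ is periodic and harmonic in $U_j$ and vanishes on $\pa U_j$. Since $\nabla(p_j+x_2)\to0$ as $x_2\to-\infty$, a Fourier expansion in $x_1$ shows that $p_j+x_2$ is bounded. In particular $p_j>0$ in $U_j$, by the maximum principle. The boundary of $U_j$ moves with outward normal speed $V_j=-\pa_np_j$, which is positive by Hopf's lemma. Thus $\overline{U_j(t)}\subset U_j(t')$ for $t<t'$.

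Fix $t_1<T$ and let $s(t)=\varepsilon+(1+\varepsilon)t$, with $\varepsilon>0$ so small that $s(t_1)<T$. We claim that $\overline{U_1(t)}\subset U_2(s(t))$ for $0\leq t\leq t_1$. This holds at $t=0$. If it first fails at $t_0>0$, then $U_1(t_0)\subset U_2(s(t_0))$ and the two boundaries are tangent at some point $x_0$. Near $x_0$ write them as graphs over the common tangent line. The gap between the graphs at $x_0$ is positive for $t<t_0$ and zero at $t_0$, so $V_1\geq(1+\varepsilon)V_2$ at $x_0$.

On the other hand, $p_2(\cdot,s(t_0))-p_1(\cdot,t_0)$ is bounded, periodic and harmonic in $U_1(t_0)$, and nonnegative on the boundary. It is therefore nonnegative in $U_1(t_0)$ (in the variable $e^{-i(x_1+ix_2)}$ the singularity at the origin is removable). It vanishes at $x_0$, so $V_2\geq V_1$ there. Since $V_2>0$, this is a contradiction, and the claim is proved.

Letting $\varepsilon\to0$ and exchanging the two solutions gives $\overline{U_1(t_1)}=\overline{U_2(t_1)}$.
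\end{proof}

\section{Forcing the collision and finishing the proof}\label{conclusion}

Koebe's one-quarter theorem \cite[Ch.~1]{Pom} states that an injective holomorphic function $f$ on the disc of center $w$ and radius $r$ takes every value in the disc of center $f(w)$ and radius $r|f'(w)|/4$. It shows that a narrow gap has to close.

\begin{lem}\label{collision}
Let $f$, $T$, $K$ be as in Proposition \ref{local}. Suppose that $0<\tau\leq T$ and $\al_1,\al_2\in\R$ satisfy
\begin{equation}\label{gap}
4K^2|f_0(\al_1)-f_0(\al_2)|<\tau,\qquad 3K\tau<|\al_1-\al_2|.
\end{equation}
Then $f(\cdot,\tau)$ is not injective on $\R$.
\end{lem}

\begin{proof}
The field $-B$ is continuous and Lipschitz in $w$ on $\overline\Omega\times[0,T]$, and by \eqref{bounds} it points into $\Omega$. So we can solve $\dot w_j=-B(w_j,t)$, $w_j(0)=\al_j$, on $[0,\tau]$. By \eqref{PG}, $f(w_j(t),t)$ is constant in $t$. Together with \eqref{bounds} this gives
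$$
f(w_j(\tau),\tau)=f_0(\al_j),\qquad \im w_j(\tau)\leq-\tau/K,\qquad |w_j(\tau)-\al_j|\leq K\tau.
$$
In particular the open disc $\Delta$ of center $w_1(\tau)$ and radius $\tau/K$ lies in $\Omega$.

Suppose that $f(\cdot,\tau)$ is injective on $\R$. By Lemma \ref{darboux} it is injective on $\Omega$. By Koebe's theorem, $f(\Delta,\tau)$ contains the disc of center $f_0(\al_1)$ and radius $\tau/(4K^2)$. By \eqref{gap} this disc contains $f_0(\al_2)=f(w_2(\tau),\tau)$. Injectivity forces $w_2(\tau)\in\Delta$. Then $|\al_1-\al_2|\leq2K\tau+\tau/K\leq3K\tau$, contrary to \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f_*$ and $\beta$ from Lemma \ref{example}, and take $T$ and $K$ from Proposition \ref{local} with $M=\|\theta_*\|+1$. Fix $0<\tau\leq\min(T,1/K)$ and define
$$
\mathcal O=\{z_0\in H^3:\ z_0\text{ is chord-arc and }\|z_0-f_*\|_{H^3}<\delta\}.
$$
This set is open, and it is nonempty by Lemma \ref{example}(a). Recall that $f_*(\beta)=f_*(2\pi-\beta)$ and $2\pi-2\beta>\pi>3K\tau$. So, if $\delta$ is small, Lemma \ref{param} writes each $z_0\in\mathcal O$ as $f_0\circ\varphi$, where $\|\theta_0\|\leq M$ and \eqref{gap} holds for the parameters $\beta$ and $2\pi-\beta$.

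Let $f$ be the solution given by Proposition \ref{local}. The curve $f_0$ is injective, and by Lemma \ref{collision} the curve $f(\cdot,\tau)$ is not. Since $f_\al$ never vanishes, injectivity is an open condition in $t$. Hence there is a first time $T_s\in(0,\tau]$ at which $f(\cdot,t)$ is not injective. Put
$$
z(\al,t)=f(\varphi(\al),t)-it,\qquad 0\leq t\leq T_s.
$$
Composition with $\varphi$ is bounded on $H^2$ and $H^3$, so $z$ has the stated regularity, and $z(\cdot,0)=z_0$. By \eqref{recover}, $z$ solves \eqref{muskat} for $t<T_s$, with $\sigma(\al,t)=\varphi'(\al)$ and $|z_\al|\geq\varphi'/K$. With Proposition \ref{unique} this proves (i), (ii) and the first assertion of (iii). It also shows that $z_0$ satisfies the Rayleigh-Taylor condition.

For (iv), suppose that $\hat z$ is a solution on $[0,T_s]$ with datum $z_0$. By (i) and continuity, $\hat z(\R,T_s)=z(\R,T_s)$. Then $\hat z(\cdot,T_s)^{-1}\circ z(\cdot,T_s)$ is a continuous, locally injective map of $\R$ to itself. Such a map is injective, and $z(\cdot,T_s)$ is not.

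It remains to count the contact points. For $t\leq T_s$ we have $\|f(\cdot,t)-f_0\|_{H^2}\leq K\tau$ and $\|f_\al\|_{H^2}\leq K$. By interpolation, choosing first $\tau$ and then $\delta$ small makes all the curves $f(\cdot,t)$, $t\leq T_s$, as close to $f_*$ in $C^2$ as we wish. By Lemma \ref{example}(b) and compactness, any two parameters with the same image are then, up to translation, close to $\beta$ and $2\pi-\beta$. By Lemma \ref{example}(c), the corresponding arcs are graphs $x_1=\gamma_1(x_2,t)$ and $x_1=\gamma_2(x_2,t)$ over a fixed interval, and $\gamma_2-\gamma_1$ is strictly convex in $x_2$ and positive at the endpoints. For $t<T_s$ this difference has no zero, so it is positive. At $t=T_s$ it is thus nonnegative and strictly convex, and it has at most one zero.
\end{proof}

\section{A remark on other splash geometries}\label{other}

The curve of section \ref{curve} has a vertical tangent at its contact point, but this played no role in the collision. Let $f_*$ be any admissible curve with $f_*(\al_1)=f_*(\al_2)$ for some $\al_1\neq\al_2$. Choosing $\tau\leq T$ with $3K\tau<|\al_1-\al_2|$, the proof above shows that every chord-arc curve close enough to $f_*$ in $H^3$ satisfies all the conclusions of Theorem \ref{main}, except perhaps the count of contact points. Slanted contacts, which are treated in the last section of \cite{CCFG} by passing to the falling frame, need no separate argument here because \eqref{PG} is already written in that frame. Lemma \ref{collision} also bounds the splash time by the initial gap:
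$$
T_s\leq4K^2\,|f_0(\al_1)-f_0(\al_2)|.
$$

\end{document}
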